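\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\sset}{\mathrm{sSet}}
\newcommand{\ssset}{\mathrm{ssSet}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pbox}{\mathbin{\widehat{\boxtimes}}}
\newcommand{\ptimes}{\mathbin{\widehat{\times}}}
\newcommand{\ptensor}{\mathbin{\widehat{\otimes}}}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
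\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Marked Simplicial Sets vs.\ Bisimplicial Sets: Fibrations over Any Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the marked diagonal is a left Quillen equivalence from bisimplicial sets to marked simplicial sets in three settings:
\begin{enumerate}
\item over every simplicial set, for the two Cartesian model structures,
\item over every bisimplicial set,
\item over every categorical pattern in the sense of Lurie.
\end{enumerate}
The first answers a question of Rasekh; the case of the nerve of a category was recently treated by Dutta. The third gives models without markings for locally Cartesian fibrations, for fibrations with Cartesian lifts of prescribed edges, and for $\infty$-operads. The inverse equivalences are explicit, and no straightening functor enters the comparison. We also show that no Quillen equivalence has its left adjoint going the other way.
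\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Two Ways to Remember Cartesian Edges}
A presheaf of $(\infty,1)$-categories on a simplicial set $S$ is usually handled through its Cartesian fibration $X\to S$. Maps of presheaves correspond to those maps over $S$ that preserve Cartesian edges. A model category of Cartesian fibrations therefore has to keep track of these edges.

Lurie \cite{HTT} does so by \emph{marking} them. Alternatively, following Boavida de Brito \cite{BdB} and Rasekh \cite{Ras}, one can give them a simplicial direction of their own. A Cartesian fibration then becomes a complete Segal object in right fibrations over $S$, which is a bisimplicial set.

The main theorem of \cite{Ras} says that these two model categories, and their two variants for simplicial spaces, are Quillen equivalent. The marked side and the bisimplicial side are joined there by a zig-zag through functor categories, which uses both the marked and the unmarked straightening theorem. The first question in the introduction of \cite{Ras} asks for a direct equivalence. Dutta \cite{Dut} has recently constructed one when the base is the nerve of a category.

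Markings are, however, good for much more than Cartesian fibrations. A \emph{pattern} $\PP=(S,M,T)$ specifies a set $M$ of edges over which lifts must exist, and a set $T$ of triangles over which these lifts must be Cartesian. Lurie attaches a model category to every pattern \cite[Appendix B]{HA}. The bisimplicial approach has its own natural level of generality, since the base need not be constant in either direction. We prove that the two approaches agree at both of these levels of generality.

\subsection{Fibrations via the Marked Diagonal}
The \emph{marked diagonal} of a bisimplicial set $B$ is
\[
LB=\big(\diag B,\ \im(B_{01}\to B_{11})\big).
\]
It underlies a pattern $\PP(B)$, whose triangles are the degenerate ones and those in the image of $s_1\colon B_{12}\to B_{22}$. Conversely, a pattern $\PP$ has a bisimplicial \emph{nerve} $N\PP$ (Definition \ref{def:nerve}). Over any bisimplicial set we construct a model structure for \emph{complete Segal right fibrations}, abbreviated CSR (Theorem \ref{thm:csr}).

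\begin{maintheorem}[Theorem \ref{thm:A}]\label{main:A}
For every bisimplicial set $B$, the marked diagonal
\[
L\colon(\ssset_{/B})^{CSR}\longrightarrow(\sset^+_{/LB})^{\PP(B)}
\]
is the left adjoint of a simplicial Quillen equivalence.
\end{maintheorem}

\begin{maintheorem}[Theorems \ref{thm:B} and \ref{thm:cones}]\label{main:B}
For every pattern $\PP=(S,M,T)$, the marked diagonal
\[
L\colon(\ssset_{/N\PP})^{CSR}\longrightarrow(\sset^+_{/(S,M)})^{\PP}
\]
is the left adjoint of a simplicial Quillen equivalence. For a categorical pattern that also prescribes limit cones, the same holds after a left Bousfield localization of the source.
\end{maintheorem}

No fibrancy is assumed of $B$ or $S$. Here are some special cases.
\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Bisimplicial base}&\textbf{Fibrations modeled}\\ \hline
$B_{kn}=S_n$&Cartesian fibrations over $S$\\ \hline
$B_{kn}=S_k$&inner fibrations over $S$\\ \hline
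$N(S,M,S_2)$&inner fibrations with Cartesian lifts of the edges in $M$\\ \hline
$N(S,S_1,\{\text{degenerate}\})$&locally Cartesian fibrations over $S$\\ \hline
\end{tabular}
\end{center}
The first line is the equivalence asked for in \cite{Ras} (Corollary \ref{cor:cart}). Joyal and Tierney \cite{JT} compare quasi-categories and complete Segal spaces by left Quillen equivalences in both directions. Here only one direction is possible (Proposition \ref{prop:nogo}).

\subsection{Why a Direct Comparison?}
We gain three things over a zig-zag.
\begin{itemize}
\item \textbf{Formulas:} The right adjoint of $L$ has an explicit homotopy inverse on fibrant objects. It is a staircase construction in Theorem \ref{main:A}, and the zeroth row in Theorem \ref{main:B}. The right adjoints and their inverses commute with base change.
\item \textbf{More Fibrations:} A zig-zag through presheaves of $(\infty,1)$-categories on $S$ only applies to fibrations that are classified by such presheaves. The fibrations of a general pattern are not of this kind.
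\item \textbf{Less Input:} The marked straightening theorem is no longer needed to compare the two Cartesian model structures (see Remark \ref{rem:straightening}).
\end{itemize}

\subsection{What Remains Open?}
We do not address the following questions.
\begin{enumerate}
\item Is there an analogue of Theorem \ref{main:A} relating multisimplicial sets to fibrations of complicial sets?
\item Which maps $B\to B'$ induce Quillen equivalences of CSR model structures? Corollary \ref{cor:unit} gives one family.
\end{enumerate}

\subsection{Relation to Other Work}
The closest earlier result is due to Dutta \cite{Dut}. Working with coCartesian fibrations and left double fibrations, he proves that the diagonal is a Quillen equivalence over the category of finite pointed sets, and he notes that the comparison holds over the nerve of any small category. His inverse is the staircase, which is the total simplicial set of Artin and Mazur \cite{AM}. Section \ref{sec:A} uses a relative form of the same inverse. Dutta relies on Stevenson's comparison of the diagonal and the total simplicial set in the Joyal model structure. We use two cell decompositions instead, which apply over any base.

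Nuiten \cite{Nui} had earlier used staircases to relate two kinds of fibrations over a double $\infty$-category. His theorem includes a direct equivalence of the $\infty$-categories in Corollary \ref{cor:cart} when $S$ is a quasi-category. Juran \cite{Jur} uses staircases to compare double $\infty$-categories with factorization systems, together with their fibrations. The fibrations of double categories classified in these papers have lifts in both directions, whereas ours have lifts in only one.

The right adjoint of $L$ is the classification diagram, which goes back to Rezk \cite{Rez}. Over a point, both theorems reduce to the fact that it is a right Quillen equivalence, for which see Arakawa \cite{Ara}. Model structures for right fibrations of double objects appear in \cite{BdB,MRR}. Section \ref{sec:B} borrows the notion of a companion from double category theory \cite{GP}, in the coherent form studied by Ruit \cite{Rui}. For algebraic patterns, Blom, Loubaton and Ruit \cite{BLR} give a different, $\infty$-categorical, presheaf description of weak Segal fibrations, using categories of trees.

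To our knowledge, Corollary \ref{cor:cart} is new when $S$ is not the nerve of a category, and Theorems \ref{main:A} and \ref{main:B} are new for general $B$ and $\PP$.

\subsection{Notations}
A superscript on a category names its model structure.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Model Structure}&\textbf{Category}&\textbf{Superscript}&\textbf{Reference}\\ \hline
Joyal&$\sset$&$Joy$&Theorem \ref{thm:jt}\\ \hline
Complete Segal space&$\ssset$&$CSS$&Theorem \ref{thm:jt}\\ \hline
$\PP$-fibration&$\sset^+_{/(S,M)}$&$\PP$&Theorem \ref{thm:pattern}\\ \hline
Cartesian, marked&$\sset^+_{/S^\sharp}$&$Cart$&Theorem \ref{thm:pattern}\\ \hline
Complete Segal right fibration&$\ssset_{/B}$&$CSR$&Theorem \ref{thm:csr}\\ \hline
Cartesian, bisimplicial&$\ssset_{/S}$&$Cart$&Proposition \ref{prop:agree}\\ \hline
\end{tabular}
\end{center}

\section{Review of the Background}

\subsection{Simplicial and Bisimplicial Sets}
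We write $\delta_n\colon\partial\Delta^n\to\Delta^n$ and $\lambda^n_i\colon\Lambda^n_i\to\Delta^n$ for the usual inclusions. Let $J$ be the nerve of the contractible groupoid on $\{0,1\}$, and let $\iota\colon\{0\}\to J$ be the inclusion. An edge of a quasi-category is an equivalence if and only if it extends to $J$. The map $\iota$ is right anodyne: for each $n\geq1$, attach the nondegenerate $n$-simplex ending in $0$ along $\Lambda^n_n$.

For a bisimplicial set $Y=(Y_{kn})$ we call the first direction \emph{horizontal} and the second \emph{vertical}. The \emph{rows} are the simplicial sets $Y_{\bullet n}$ and the \emph{columns} are the $Y_{k\bullet}$. Horizontal degeneracies are written $s_i^h$. We put
\[
(K\boxtimes K')_{kn}=K_k\times K'_n,\qquad F(k)=\Delta^k\boxtimes\Delta^0,\qquad Y\otimes K=Y\times(\Delta^0\boxtimes K).
\]
A hat denotes a pushout-product, so that
\begin{equation}\label{eq:leibniz}
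(u\pbox v)\ptensor w=u\pbox(v\ptimes w).
\end{equation}
The maps $\delta_k\pbox\delta_n$ generate the monomorphisms. Faces of $\Delta^n$ are identified with nonempty subsets of $[n]$, and faces of $\Delta^k\boxtimes\Delta^n$ with pairs $(I,H)$ of nonempty subsets.

\begin{remark}\label{rem:cells}
We decompose monomorphisms $U\to V$ in two standard ways.
\begin{enumerate}
\item Suppose $U$ and $V$ are bisimplicial sets. Let $u_q$ be the inclusion into $V_{\bullet q}$ of the union of $U_{\bullet q}$ and the vertically degenerate elements. The vertical skeleta exhibit $U\to V$ as a countable composite of pushouts of the maps $u_q\pbox\delta_q$.
\item Suppose $V$ is a subobject of $\Delta^k\boxtimes\Delta^n$ or of the nerve of a finite poset. Suppose the nondegenerate cells outside $U$ are partitioned into pairs $(c,d)$, with $d$ a face of $c$ of codimension one. Suppose also that the pairs are ordered so that every other codimension one face of $c$ lies in $U$ or in an earlier pair. Then we can adjoin the pairs in this order, and each $c$ is attached along the horn that omits $d$.
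\end{enumerate}
\end{remark}

\subsection{Model Categories}
\begin{theorem}[{\cite[Theorem 7.2]{Rez}, \cite[Theorem 4.11]{JT}}]\label{thm:jt}
In $\ssset^{CSS}$ the cofibrations are the monomorphisms and the fibrant objects are the complete Segal spaces. Columnwise Kan equivalences are weak equivalences, and the converse holds between fibrant objects. The functors $K\mapsto K\boxtimes\Delta^0$ and $Y\mapsto Y_{\bullet0}$ form a Quillen equivalence $\sset^{Joy}\rightleftarrows\ssset^{CSS}$.
\end{theorem}

We need the following special case of a theorem of Cisinski.

\begin{theorem}[{\cite[Theorem 2.4.19]{Cis}}]\label{thm:cisinski}
Let $\mathcal A$ be the saturated class generated by a set of monomorphisms of $\ssset_{/B}$. Suppose that $\mathcal A$ contains $m\ptensor(\{\epsilon\}\to J)$ for all monomorphisms $m$ and $\epsilon=0,1$, and that it is stable under $-\ptensor(\{0,1\}\to J)$. Then $\ssset_{/B}$ has a cofibrantly generated model structure with the following properties.
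\begin{enumerate}
\item The cofibrations are the monomorphisms, and the maps in $\mathcal A$ are trivial cofibrations.
\item The fibrant objects are those with the extension property for $\mathcal A$.
\item The weak equivalences are the maps that induce bijections on $J$-homotopy classes of maps into all fibrant objects.
\end{enumerate}
\end{theorem}

Both main theorems are proved with the same criterion.

\begin{lemma}\label{lem:criterion}
Let $G\colon\mathcal N\to\mathcal M$ be a right Quillen functor. Let $G'$ be a functor from the fibrant objects of $\mathcal M$ to those of $\mathcal N$ that preserves trivial fibrations. Suppose that on fibrant objects $GG'$ and $G'G$ are connected to the identities by zig-zags of natural weak equivalences. Then $G$ is a right Quillen equivalence.
\end{lemma}

\begin{proof}
By Ken Brown's lemma $G'$ preserves weak equivalences. It therefore induces an inverse to the right derived functor of $G$.
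\end{proof}

\subsection{Cartesian Edges and Patterns}
Let $p\colon X\to S$ be an inner fibration. For a simplex $\sigma\colon\Delta^n\to S$ we write $X_\sigma=\Delta^n\times_SX$. An edge $e$ is \emph{Cartesian} if every lifting problem for $\lambda^n_n$, $n\geq2$, with last edge $e$ has a solution. It is \emph{locally Cartesian} if it is Cartesian for $X_{p(e)}\to\Delta^1$.

\begin{lemma}\label{lem:edges}
Let $p\colon X\to S$ be an inner fibration.
\begin{enumerate}
\item If $S$ is a quasi-category, the equivalences of $X$ are the Cartesian edges lying over equivalences.
\item If $t\in X_2$ and $d_0t$ is Cartesian, then $d_1t$ is Cartesian if and only if $d_2t$ is.
\item Let $e,e'$ be edges over $b$ with the same target, with $e'$ locally Cartesian. There is a $2$-simplex $t$ over $s_0b$ with $d_0t=e'$ and $d_1t=e$. For any such $t$, the edge $e$ is locally Cartesian if and only if $d_2t$ is an equivalence in its fiber.
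\item An edge $e$ is Cartesian if and only if it is Cartesian for $X_\sigma\to\Delta^2$ for every $\sigma\in S_2$ with $d_0\sigma=p(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are \cite[2.4.1.5, 2.4.1.7]{HTT}, and (3) follows by applying them to $X_b$. For (4), let $y$ be the target of $e$. The edge $e$ is Cartesian if and only if the right fibration $X_{/e}\to X_{/y}\times_{S_{/p(y)}}S_{/p(e)}$ is trivial, that is, has contractible fibers \cite[2.1.2.1, 2.1.3.4]{HTT}. Each fiber is also a fiber of the corresponding map for some $X_\sigma$. Conversely, Cartesian edges are stable under base change.
\end{proof}

\begin{definition}
A \emph{pattern} $\PP=(S,M,T)$ consists of a marked simplicial set $(S,M)$ and a set $T\subseteq S_2$ containing the degenerate $2$-simplices. A map $(X,E)\to(S,M)$ of marked simplicial sets is a \emph{$\PP$-fibration} if the following hold.
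\begin{enumerate}
\item[(P1)] The map $X\to S$ is an inner fibration.
\item[(P2)] Every edge in $M$ has a locally Cartesian lift ending at any given lift of its target.
\item[(P3)] The set $E$ consists of the locally Cartesian edges over $M$.
\item[(P4)] If $\sigma\in T$ and $e\in E$ lies over $d_0\sigma$, then $e$ is Cartesian for $X_\sigma\to\Delta^2$.
\end{enumerate}
\end{definition}

This is \cite[Definition B.0.19]{HA} with the arrows reversed and with no cones. We add the cones in Subsection \ref{subsec:cones}.

\begin{theorem}[{\cite[Theorem B.0.20]{HA}}]\label{thm:pattern}
There is a left proper, combinatorial, simplicial model structure $(\sset^+_{/(S,M)})^\PP$ whose cofibrations are the monomorphisms and whose fibrant objects are the $\PP$-fibrations. The tensor with a simplicial set $K$ is $-\times K^\sharp$. For $\PP=(S,S_1,S_2)$ this is the Cartesian model structure of \cite[3.1.3.7]{HTT}.
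\end{theorem}

We also use the saturated class of \emph{marked anodyne} maps. It contains $u^\flat$ for $u$ inner anodyne, $v^\sharp$ for $v$ right anodyne, and $J^\flat\to J^\sharp$ \cite[3.1.1.1, 3.1.1.7]{HTT}. It is stable under pushout-products with monomorphisms \cite[3.1.2.3]{HTT}. By \cite[3.1.1.6]{HTT}, a map has the right lifting property for this class if it is an inner fibration, its marked edges are exactly the Cartesian edges over marked edges, and marked edges of the base have marked lifts with any given target.

\section{Complete Segal Right Fibrations and the Marked Diagonal}

In this section we extend the bisimplicial Cartesian model structure to arbitrary bases and construct the Quillen adjunction.

\subsection{The Model Structure}
\begin{definition}
A map $Y\to B$ of bisimplicial sets is a \emph{complete Segal right fibration}, or \emph{CSR fibration}, if it has the extension property for the following maps over $B$.
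\begin{enumerate}
\item[(R)] $\delta_k\pbox\lambda^n_i$ for $0<i\leq n$, with any map $\Delta^k\boxtimes\Delta^n\to B$.
\item[(S)] $\lambda^k_i\pbox\delta_n$ for $0<i<k$, with any map $\Delta^k\boxtimes\Delta^n\to B$.
\item[(C)] $\iota\pbox\delta_n$, with any map of the form $J\boxtimes\Delta^n\to\Delta^0\boxtimes\Delta^n\to B$.
\end{enumerate}
\end{definition}

CSR fibrations are stable under pullback. By (S), the zeroth row $Y_{\bullet0}\to B_{\bullet0}$ is an inner fibration. We put $\Map_B(A,Y)_n=\Hom_{/B}(A\otimes\Delta^n,Y)$.

\begin{theorem}\label{thm:csr}
There is a left proper, combinatorial, simplicial model structure $(\ssset_{/B})^{CSR}$ with the following properties.
\begin{enumerate}
\item The cofibrations are the monomorphisms.
\item The fibrant objects are the CSR fibrations.
\item A map $f$ is a weak equivalence if and only if $\Map_B(f,Y)$ is a Kan equivalence for every CSR fibration $Y$.
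\item For monomorphisms $u$ and $v$, the map $u\pbox v$ is a trivial cofibration, for any structure map to $B$, if $u$ is inner anodyne or $v$ is right anodyne.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the saturated class generated by (R), (S) and (C). It contains the maps in (4). It also contains $\iota\pbox v$ for a monomorphism $v\colon K\to K'$, provided the structure map factors through $\Delta^0\boxtimes K'$.

Right anodyne maps are stable under pushout-products with monomorphisms \cite[2.1.2.7]{HTT}. Hence, by \eqref{eq:leibniz}, for monomorphisms $m$ and $w$ the map $m\ptensor w$ lies in $\mathcal A$ if $m\in\mathcal A$ or if $w$ is right anodyne. So Theorem \ref{thm:cisinski} applies and gives (1), (2) and (4).

Let $Y$ be fibrant and let $m$ be a monomorphism. By the previous paragraph $\Map_B(m,Y)$ is a right fibration. Taking the source of $m$ to be empty, we see that every $\Map_B(A,Y)$ is a Kan complex. Thus $\Map_B(m,Y)$ is a Kan fibration, and the $J$-homotopy classes form the set $\pi_0\Map_B(A,Y)$. The previous paragraph also shows that the cotensors $Y^K$ are fibrant. Testing against all of them gives (3).

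Finally, $\Map_B(m\ptensor w,Y)$ is the pullback-power of the Kan fibration $\Map_B(m,Y)$ by $w$. It is a trivial fibration if $m$ or $w$ is a trivial cofibration, so the model structure is simplicial. It is left proper because all objects are cofibrant.
\end{proof}

\begin{lemma}\label{lem:deform}
Let $U\subseteq V$ be bisimplicial sets over $B$. Suppose there is a map $\gamma\colon V\otimes\Delta^1\to V$, not necessarily over $B$, which is the identity on $V\otimes\{0\}$ and takes $U\otimes\Delta^1\cup V\otimes\{1\}$ into $U$. Then $U\to V$ is a trivial cofibration.
\end{lemma}

\begin{proof}
Regard $V\otimes\Delta^1$ as an object over $B$ by means of $\gamma$. The inclusion at $0$ and the map $\gamma$ exhibit $U\to V$ as a retract of $(U\to V)\ptensor\lambda^1_1$. By \eqref{eq:leibniz}, this map is a transfinite composite of pushouts of maps $\delta_k\pbox(\delta_n\ptimes\lambda^1_1)$. These are trivial cofibrations for any structure map.
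\end{proof}

\subsection{CSR Fibrations vs.\ Complete Segal Objects}
Let $S$ be a simplicial set and write $\ssset_{/S}$ for the slice over $\Delta^0\boxtimes S$. Its objects are the simplicial objects $k\mapsto Y_{k\bullet}$ of $\sset_{/S}$. For a simplicial set $K$, let $\{K,Y\}\in\sset_{/S}$ represent the functor $K'\mapsto\Hom_{/S}(K\boxtimes K',Y)$.

The model structure $(\ssset_{/S})^{Cart}$ of \cite{Ras} has the monomorphisms as cofibrations. An object $Y$ is fibrant if it is Reedy fibrant for the contravariant model structure and $\{u,Y\}$ is a contravariant equivalence whenever $u$ is a spine inclusion or $u=\iota$.

\begin{proposition}\label{prop:agree}
The CSR model structure over $\Delta^0\boxtimes S$ is $(\ssset_{/S})^{Cart}$. In particular, the CSR fibrations over a point are the complete Segal spaces.
\end{proposition}

\begin{proof}
A model structure is determined by its cofibrations and fibrant objects, so we compare the latter. Condition (R) says that the matching maps $\{\delta_k,Y\}$ are right fibrations. A map to a fibrant object is a contravariant fibration if and only if it is a right fibration \cite[Theorem 4.1.5]{Cis}. By induction on $k$, (R) is therefore equivalent to Reedy fibrancy.

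Assume (R). For a monomorphism $u$, the map $\{u,Y\}$ is then a fibration between fibrant objects. Those $u$ for which it is trivial form a saturated class with the right cancellation property. Such a class contains the spine inclusions if and only if it contains the inner horn inclusions, by \cite[Lemma 3.5]{JT} and because spine inclusions are inner anodyne. Conditions (S) and (C) say that this class contains the inner horn inclusions and $\iota$.
\end{proof}

Over any base, weak equivalences between fibrant objects can be detected on the zeroth row.

\begin{lemma}\label{lem:row}
\leavevmode
\begin{enumerate}
\item If $Z\to F(k)$ is a CSR fibration, then $Z$ is a complete Segal space.
\item Let $f\colon Y\to Y'$ be a map of CSR fibrations over $B$. Suppose that $f_{\bullet0}$ becomes a categorical equivalence after pullback along every simplex $\Delta^k\to B_{\bullet0}$. Then $f$ is a weak equivalence.
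\end{enumerate}
\end{lemma}

\begin{proof}
(1) The object $F(k)$ is a complete Segal space, and every map $J\boxtimes\Delta^n\to F(k)$ is constant. A lifting problem of type (R), (S) or (C) for $Z\to F(0)$ can thus be solved first in $F(k)$ and then in $Z$.

(2) Pull $f$ back along a map $F(k)\to B$. By (1) we get a map of complete Segal spaces, and by Theorem \ref{thm:jt} it is a columnwise equivalence. In column $k$, the summand over the identity of $[k]$ is $\Map_B(F(k),f)$, which is therefore a Kan equivalence.

The inclusion $\Delta^k\boxtimes\{n\}\to\Delta^k\boxtimes\Delta^n$ is a trivial cofibration, so $\Map_B(A,f)$ is a Kan equivalence for every representable $A$ over $B$. The functors $\Map_B(-,Y)$ and $\Map_B(-,Y')$ take colimits to limits and monomorphisms to Kan fibrations. By induction over skeleta, $\Map_B(A,f)$ is a Kan equivalence for every $A$. Hence $f$ is a simplicial homotopy equivalence.
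\end{proof}

\subsection{The Marked Diagonal and the Nerve of a Pattern}
Put $\square^{k,n}=(\Delta^k)^\flat\times(\Delta^n)^\sharp$. The marked diagonal $L\colon\ssset\to\sset^+$ preserves colimits, finite products and monomorphisms, and $L(K\boxtimes K')=K^\flat\times K'^\sharp$. Its right adjoint is the classification diagram
\[
(NX)_{kn}=\Hom(\square^{k,n},X).
\]
The zeroth row of $NX$ is the underlying simplicial set of $X$.

\begin{definition}\label{def:nerve}
Let $\PP=(S,M,T)$ be a pattern. A map of marked simplicial sets $U\to(S,M)$ is \emph{admissible} if it takes every $2$-simplex $t$ with $d_0t$ marked into $T$. The \emph{nerve} $N\PP\subseteq N(S,M)$ consists of the admissible maps $\square^{k,n}\to(S,M)$.
\end{definition}

Admissible maps are stable under precomposition with arbitrary maps. So $N\PP$ is a bisimplicial subset, and an admissible map $b\colon U\to(S,M)$ induces $Nb\colon NU\to N\PP$.

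\begin{definition}
For a bisimplicial set $B$, let $\PP(B)=(\diag B,M_B,T_B)$. Here $M_B=s_0^h(B_{01})$, and $T_B$ is the union of $s_1^h(B_{12})$ and the degenerate $2$-simplices of $\diag B$.
\end{definition}

Every bisimplex of $B$ gives an admissible map $\square^{k,n}\to LB$. Hence the unit $B\to NLB$ factors through $N\PP(B)$.

\begin{lemma}\label{lem:anodyne}
Let $\square^{k,n}\to(S,M)$ be admissible. Every marked anodyne map over $\square^{k,n}$ is a trivial cofibration in $(\sset^+_{/(S,M)})^\PP$.
\end{lemma}

\begin{proof}
Let $X$ be a $\PP$-fibration and let $X'\to\square^{k,n}$ be its pullback. By (P3), (P4) and Lemma \ref{lem:edges}(4), the marked edges of $X'$ are exactly the Cartesian edges over marked edges. With (P1) and (P2), this shows that $X'\to\square^{k,n}$ has the right lifting property for marked anodyne maps. If $u$ is marked anodyne, so is every $u\ptimes\delta_m^\sharp$. Thus $u$ induces a trivial fibration on mapping spaces into $X$.
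\end{proof}

\begin{proposition}\label{prop:quillen}
Every map $B\to N\PP$ induces a simplicial Quillen adjunction
\[
L\colon(\ssset_{/B})^{CSR}\rightleftarrows(\sset^+_{/(S,M)})^\PP\colon N_B,\qquad N_BX=B\times_{N(S,M)}NX.
\]
\end{proposition}

\begin{proof}
The functor $L$ preserves monomorphisms, and $L(A\otimes K)=LA\times K^\sharp$. On both sides, weak equivalences are detected by mapping spaces into fibrant objects. So it is enough to show that $N_B$ preserves fibrant objects. This holds if $L$ takes (R), (S) and (C) to trivial cofibrations.

The images of (R) and (S) are $\delta_k^\flat\ptimes(\lambda^n_i)^\sharp$ and $(\lambda^k_i)^\flat\ptimes\delta_n^\sharp$, and Lemma \ref{lem:anodyne} applies to them. For (C) we work over $\square^{0,n}$. For $K\subseteq\Delta^n$, consider
\[
\{0\}\times K^\sharp\to J^\flat\times K^\sharp\to J^\sharp\times K^\sharp.
\]
The second map and the composite are marked anodyne, so the first map is a trivial cofibration. Using this for $K=\partial\Delta^n$ and $K=\Delta^n$, two-out-of-three shows that $\iota^\flat\ptimes\delta_n^\sharp$ is a trivial cofibration.
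\end{proof}

\section{Bisimplicial Bases: Diagonal vs.\ Staircase}\label{sec:A}

In this section we prove Theorem \ref{main:A}. We fix a bisimplicial set $B$ and use the adjunction induced by $B\to N\PP(B)$. We first construct a candidate inverse of $N_B$, and then compare the two composites with the identity.

\subsection{The Relative Staircase}
Let $D^n\subseteq\Delta^n\boxtimes\Delta^n$ be the subobject whose faces are the pairs $(I,H)$ with $\max H\leq\min I$. These form a cosimplicial subobject. We have $D^n=\Dec\Delta^n$ for the \emph{total d\'ecalage}
\[
(\Dec K)_{kn}=\Hom(\Delta^n\star\Delta^k,K),
\]
which preserves colimits and monomorphisms. For $K\subseteq\Delta^n$, a face $(I,H)$ of $D^n$ lies in $\Dec K$ if and only if $I\cup H$ is a face of $K$. Note also that $\Dec J=J\boxtimes J$.

Let $Y\to B$ be a CSR fibration. We call an edge of $Y_{\bullet0}$ \emph{invertible} if it is an equivalence in a fiber of $Y_{\bullet0}\to B_{\bullet0}$.

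\begin{definition}
The \emph{staircase} $\Tot Y\to LB$ is the following marked simplicial set. An $n$-simplex consists of a map $b\colon\Delta^n\boxtimes\Delta^n\to B$ and a lift $D^n\to Y$ of $b|_{D^n}$. Since
\[
D^1=\Delta^1\boxtimes\{0\}\ \cup\ \{1\}\boxtimes\Delta^1,
\]
an edge $e$ over $b$ is a horizontal edge $h(e)$ followed by a vertical edge. We mark $e$ if $b\in M_B$ and $h(e)$ is invertible.
\end{definition}

This is functorial in $Y$. For $K\subseteq\Delta^n$ and $b\in B_{nn}$, maps $K\to\Tot Y$ over $b$ are the same as maps $\Dec K\to Y$ over $b$.

\begin{lemma}\label{lem:transport}
Let $\Delta^1\boxtimes\Delta^1\to Y$ lie over an element of $M_B$. If its restriction to $\Delta^1\boxtimes\{1\}$ is invertible, so is its restriction to $\Delta^1\boxtimes\{0\}$.
\end{lemma}

\begin{proof}
The map to $B$ factors through $\Delta^0\boxtimes\Delta^1$, and so extends to $J\boxtimes\Delta^1$. Extend the invertible edge to $J\boxtimes\{1\}$ inside its fiber. Then lift against $(\Delta^1\to J)\pbox\lambda^1_1$ and restrict to $J\boxtimes\{0\}$.
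\end{proof}

The next lemma reduces filling a horn in $\Tot Y$ to filling a single horn in $Y_{\bullet0}$.

\begin{lemma}\label{lem:stairhorn}
Let $n\geq2$ and $0<i\leq n$, and put $D'=D^n\cap(\Lambda^n_i\boxtimes\Delta^n)$.
\begin{enumerate}
\item The inclusion $\Dec\Lambda^n_i\to D'$ is a composite of pushouts of maps of type (R).
\item The inclusion $D'\to D^n$ is a pushout of $\Lambda^n_i\boxtimes\{0\}\to\Delta^n\boxtimes\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The missing faces are the $(I,H)$ in $D^n$ such that $I$ is a face of $\Lambda^n_i$ and $I\cup H$ is not. If such a face has $\min I\in H$, then $\min I=\max H$ and $|H|\geq2$. Pair it with $(I,H\setminus\{\min I\})$. This partitions the missing faces.

Order the pairs lexicographically by $(|I|,|H|)$, computed for the larger member. A face $(I\setminus\{x\},H)$, if missing, belongs to a pair with smaller $|I|$. A face $(I,H\setminus\{x\})$ with $x\neq\min I$, if missing, is the larger member of a pair with the same $I$ and smaller $|H|$. By Remark \ref{rem:cells}(2), each pair is attached by a pushout of $\delta_{|I|-1}\pbox\lambda^{|H|-1}_{|H|-1}$.

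(2) If $I$ is not a face of $\Lambda^n_i$, then $0\in I$ because $i>0$. This forces $H=\{0\}$.
\end{proof}

\begin{proposition}\label{prop:tot}
If $Y\to B$ is a CSR fibration, then $\Tot Y$ is a $\PP(B)$-fibration. Moreover, $\Tot$ preserves trivial fibrations between CSR fibrations.
\end{proposition}

\begin{proof}
Condition (P1) follows from Lemma \ref{lem:stairhorn}, using (R) and (S).

Next consider a horn $\Lambda^n_n\to\Tot Y$, with $n\geq2$, whose last edge $e$ is marked. We claim that it can be filled over any compatible $b\in s^h_{n-1}(B_{n-1,n})$. Extend the corresponding map $\Dec\Lambda^n_n\to Y$ to $D'$. The face $(\{n-1,n\},\{0,n-1\})$ of $D'$ lies over $M_B$. Its two horizontal sides are $h(e)$ and the last edge of $\Lambda^n_n\boxtimes\{0\}$. By Lemma \ref{lem:transport} the latter is invertible. The simplex $b|_{\Delta^n\boxtimes\{0\}}$ of $B_{\bullet0}$ has the form $s_{n-1}b'$. So the remaining horn can be filled by Lemma \ref{lem:edges}(1), applied to $(Y_{\bullet0})_{b'}\to\Delta^{n-1}$. This proves the claim.

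The claim applies to every simplex of $\diag B$ that factors through an edge in $M_B$. Hence marked edges are locally Cartesian. Now let $\sigma\in T_B$ with $d_0\sigma\in M_B$. Then $\sigma\in s_1^h(B_{12})$, also when $\sigma$ is degenerate. The claim therefore applies to $\sigma\tau$ for every $\tau\colon\Delta^n\to\Delta^2$ with $\tau(n-1)=1$ and $\tau(n)=2$. This gives (P4).

Given $b\in M_B$ and a lift of its target, lift the vertical edge of $b$ using (R), and take the horizontal edge to be degenerate. This is a marked lift, so (P2) holds.

For (P3), let $e$ be locally Cartesian over $b\in M_B$. Choose a marked edge $e'$ over $b$ with the same target, and choose $t$ as in Lemma \ref{lem:edges}(3). Then $u=d_2t$ extends to a map from $J$ to the fiber of $\Tot Y$ over the source $s$ of $b$. This corresponds to a map
\[
J\boxtimes J=\Dec J\to Y\times_B\{s\}.
\]
Restricting it to $J\boxtimes\{0\}$ shows that $h(u)$ is invertible. The restriction of $t\colon D^2\to Y$ to $\Delta^2\boxtimes\{0\}$ is a triangle in the fiber of $Y_{\bullet0}$ over $s$, with first edge $h(u)$ and long edge $h(e)$. Its last edge is invertible by Lemma \ref{lem:transport} for the face $(\{1,2\},\{0,1\})$, whose other horizontal side is $h(e')$. Hence $h(e)$ is invertible and $e$ is marked.

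Finally, let $f$ be a trivial fibration. Since $\Dec$ preserves monomorphisms, $\Tot f$ is a trivial fibration of simplicial sets. It reflects markings, because trivial fibrations of quasi-categories reflect equivalences. So it has the right lifting property for all monomorphisms of marked simplicial sets.
\end{proof}

\subsection{The Two Composites}
Restriction along $D^n\subseteq\Delta^n\boxtimes\Delta^n$ defines a natural map $LY\to\Tot Y$. Let $\eta\colon Y\to N_B\Tot Y$ be its adjoint.

\begin{proposition}\label{prop:eta}
For every CSR fibration $Y\to B$, the map $\eta$ is a weak equivalence.
\end{proposition}

\begin{proof}
Both sides are fibrant, so we can use Lemma \ref{lem:row}(2). Fix $F(k)\to B$ and put $Z=F(k)\times_BY$, which is a complete Segal space.

Consider the natural projection $\pi\colon\Dec K\to K\boxtimes\Delta^0$. In column $m$ it is
\[
\coprod_{\alpha\in K_m}K_{/\alpha}\longrightarrow K_m.
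\]
Each $K_{/\alpha}$ is weakly contractible, since repeating the first vertex of $\alpha$ gives an extra degeneracy. So $\pi$ is a columnwise equivalence. In particular, as $F(k)$ has discrete columns, every map $D^n\to F(k)$ factors uniquely through $\pi\colon D^n\to F(n)$. It follows that the pullback of $\eta_{\bullet0}$ to $\Delta^k$ is
\[
\pi^*\colon Z_{\bullet0}=\Hom(F(\bullet),Z)\longrightarrow\Hom(D^\bullet,Z).
\]

The functor $\Dec\colon\sset^{Joy}\to\ssset^{CSS}$ preserves colimits and monomorphisms, and $\pi$ is a natural weak equivalence from it to a left Quillen functor. Hence $\Dec$ is left Quillen. The map $\pi^*$ is the induced transformation of right adjoints, so it is a weak equivalence at the fibrant object $Z$ \cite[Corollary 1.4.4]{Hov}.
\end{proof}

For the other composite, let $A^n\subseteq\square^{n,n}$ be the full subobject on the vertices $(i,j)$ with $j\leq i$. An edge is marked when $i$ is constant along it. The nondegenerate simplices are the chains
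\[
c=(c_0<\dots<c_r),\qquad c_l=(i_l,j_l).
\]
The \emph{support} of $c$ is the set of all $i_l$ and $j_l$. For $K\subseteq\Delta^n$, let $A(K)\subseteq A^n$ consist of the chains whose support is a face of $K$. The object $A^n$ contains the diagonal $(\Delta^n)^\flat$. It also contains $LD^n$, which consists of the chains with $j_r\leq i_0$.

\begin{lemma}\label{lem:A}
Let $\square^{n,n}\to LB$ be admissible. The following are trivial cofibrations over $LB$:
\begin{enumerate}
\item $(\Delta^n)^\flat\cup A(\partial\Delta^n)\to A^n$,
\item $LD^n\cup A(\partial\Delta^n)\to A^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inequalities $(i,j)\leq(i,i)$ define a homotopy $A^n\times(\Delta^1)^\sharp\to A^n$ from the identity to a retraction onto the diagonal. It is constant on the diagonal and does not enlarge supports. So for every $K\subseteq\Delta^n$ it exhibits $K^\flat\to A(K)$ as a retract of $(K^\flat\to A(K))\ptimes(\lambda^1_1)^\sharp$, which is marked anodyne. Thus the inclusions of $(\Delta^n)^\flat$ into $(\Delta^n)^\flat\cup A(\partial\Delta^n)$ and into $A^n$ are both marked anodyne. Now use Lemma \ref{lem:anodyne} and two-out-of-three.

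(2) All marked edges of $A^n$ are marked edges of $LD^n$. It therefore suffices to show that the underlying inclusion is inner anodyne. The missing chains are those with support $[n]$ and $j_r>i_0$. For such a chain, let $t$ be the least index with $j_t>i_0$, and call $z=(i_t,i_0)$ its \emph{pivot}. Then $t\geq1$ and
\[
c_{t-1}\leq z<c_t,\qquad c_0<z,
\]
where the last inequality holds because $i_t\geq j_t>i_0$. Call the chain \emph{full} if $c_{t-1}=z$. In that case $z$ is an inner vertex. Inserting or deleting the pivot changes neither the support nor the vertices $c_0$ and $c_t$. Pairing each full chain with the face that omits its pivot therefore partitions the missing chains.

Order the pairs lexicographically by $(r,-i_0,-i_t-j_t)$, computed for the full member. Let $c$ be full, and suppose $d_lc$ is missing, with $l\neq t-1$.
\begin{itemize}
\item If $l\notin\{0,t\}$, or if $l=0$ and $i_1=i_0$, then $d_lc$ is a full chain of smaller dimension.
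\item If $l=0$ and $i_1>i_0$, the pair containing $d_lc$ has dimension at most $r$ and a larger value of $i_0$.
\item If $l=t$, then $t<r$, since otherwise $d_lc$ lies in $LD^n$. The pair containing $d_lc$ has dimension at most $r$ and the same $i_0$, and the role of $c_t$ is taken by the larger vertex $c_{t+1}$.
\end{itemize}
In each case $d_lc$ belongs to an earlier pair. Remark \ref{rem:cells}(2) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:Q}
For every $\PP(B)$-fibration $X$ there are natural trivial fibrations
\[
X\longleftarrow QX\longrightarrow\Tot N_BX.
\]
\end{proposition}

\begin{proof}
An $n$-simplex of $\Tot N_BX$ is an element $b\in B_{nn}$ with a map $LD^n\to X$ over $Lb\colon\square^{n,n}\to LB$. Define an $n$-simplex of $QX$ to be an element $b\in B_{nn}$ with a map $A^n\to X$ over $Lb$. The two maps are restriction to the diagonal and restriction to $LD^n$. Mark an edge of $QX$ if its image in $X$ is marked.

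Maps $\partial\Delta^n\to QX$ over $b$ are the same as maps $A(\partial\Delta^n)\to X$ over $Lb$. So Lemma \ref{lem:A} shows that both restrictions are trivial fibrations of simplicial sets.

It remains to see that the second one preserves and reflects markings. An edge of $QX$ over $b\in M_B$ is a triangle $(0,0)<(1,0)<(1,1)$ in $X$, lying over $s_0b$, with marked last edge. By Lemma \ref{lem:edges}(3), its long edge is marked if and only if its first edge is an equivalence in the fiber. This is the condition for its image in $\Tot N_BX$ to be marked.
\end{proof}

\begin{theorem}\label{thm:A}
For every bisimplicial set $B$, the adjunction
\[
L\colon(\ssset_{/B})^{CSR}\rightleftarrows(\sset^+_{/LB})^{\PP(B)}\colon N_B
\]
is a simplicial Quillen equivalence. On fibrant objects, $\Tot$ is a homotopy inverse of $N_B$.
\end{theorem}

\begin{proof}
Propositions \ref{prop:quillen}, \ref{prop:tot}, \ref{prop:eta} and \ref{prop:Q} verify the hypotheses of Lemma \ref{lem:criterion}.
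\end{proof}

\section{Categorical Patterns: Nerve vs.\ Zeroth Row}\label{sec:B}

We now prove Theorem \ref{main:B}. Fix a pattern $\PP=(S,M,T)$ and put $B=N\PP$. Every map $(\Delta^k)^\flat\to(S,M)$ is admissible, so $B_{\bullet0}=S$. The zeroth row of a CSR fibration $Y\to B$ is thus an inner fibration over $S$. We first show that it is a $\PP$-fibration, and then that it determines $Y$.

\subsection{Cartesian Edges via Companions}
Every edge $b\in M$ is an admissible map $(\Delta^1)^\sharp\to(S,M)$, because all $2$-simplices of $\Delta^1$ are degenerate.

\begin{definition}
Let $Y\to B$ be a CSR fibration and let $b\in M$. An edge of $Y_{\bullet0}$ over $b$ is a \emph{companion} if it is the zeroth row of a lift $N((\Delta^1)^\sharp)\to Y$ of $Nb$.
\end{definition}

The first of the next two lemmas produces companions. The second shows that they are Cartesian.

\begin{lemma}\label{lem:unit}
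For any structure map $N\square^{k,n}\to B$, both inclusions
\[
\Delta^k\boxtimes\{n\}\longrightarrow\Delta^k\boxtimes\Delta^n\longrightarrow N\square^{k,n}
\]
are trivial cofibrations. Here the second map is the unit of $L\dashv N$.
\end{lemma}

\begin{proof}
The first map is a trivial cofibration by Theorem \ref{thm:csr}(4). The inequalities $(i,j)\leq(i,n)$ define a homotopy $\square^{k,n}\times(\Delta^1)^\sharp\to\square^{k,n}$. Apply $N$ and restrict along $\Delta^0\boxtimes\Delta^1\to N((\Delta^1)^\sharp)$. This gives a homotopy as in Lemma \ref{lem:deform} for the composite inclusion. We conclude by two-out-of-three.
\end{proof}

For $n\geq2$, let $E^n$ be $\Delta^n$ with $\{n-1,n\}$ as its only nondegenerate marked edge. The bisimplicial set $NE^n$ contains $\Delta^n\boxtimes\Delta^0$ and $C=N((\Delta^{\{n-1,n\}})^\sharp)$. They intersect in $\Delta^{\{n-1,n\}}\boxtimes\Delta^0$.

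\begin{lemma}\label{lem:comphorn}
For any structure map $NE^n\to B$, the inclusion
\[
U=(\Lambda^n_n\boxtimes\Delta^0)\cup C\longrightarrow NE^n
\]
is a trivial cofibration.
\end{lemma}

\begin{proof}
The bisimplices of $NE^n$ are certain monotone maps $[p]\times[q]\to[n]$. Let $V$ consist of those whose image does not contain $\{0,\dots,n-1\}$. Then $U\subseteq V$.

Let $\rho\colon[n]\to[n]$ send $n-1$ to $n$ and fix everything else. The inequalities $i\leq\rho(i)$ define a homotopy $E^n\times(\Delta^1)^\sharp\to E^n$, and hence a homotopy $NE^n\otimes\Delta^1\to NE^n$. It preserves $V$, since the only element it can add to an image is $n$. It ends in $V$, since $\rho$ misses $n-1$. By Lemma \ref{lem:deform}, $V\to NE^n$ is a trivial cofibration.

For $U\to V$, it suffices to show that the maps $u_q$ of Remark \ref{rem:cells}(1) are inner anodyne. The map $u_0$ is the identity of $\Lambda^n_n$. Let $q\geq1$. The $q$-th row of $NE^n$ is the simplex with vertices
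\[
0<\dots<n-2<a_0<\dots<a_{q+1}.
\]
Here $0,\dots,n-2$ stand for constant maps on $[q]$, and $a_l\colon[q]\to\{n-1,n\}$ is the monotone map that takes the value $n$ exactly $l$ times. A face of this simplex is vertically degenerate if and only if it omits one of $a_1,\dots,a_q$. The faces of $V_{\bullet q}$ outside the source of $u_q$ are therefore the sets $I\cup H$ with
\[
\emptyset\neq I\subsetneq\{0,\dots,n-2\},\qquad\{a_1,\dots,a_q\}\subseteq H\subseteq\{a_0,\dots,a_{q+1}\}.
\]
Pair each such face containing $a_0$ with the face obtained by deleting $a_0$, and order the pairs by dimension. The vertex $a_0$ is inner, as it lies between $I$ and $a_1$. Deleting any other vertex gives a face that is either in the source of $u_q$ or is the larger member of an earlier pair. So $u_q$ is inner anodyne by Remark \ref{rem:cells}(2).
\end{proof}

\begin{definition}
For a CSR fibration $Y\to B$, let $\Row Y\to(S,M)$ be $Y_{\bullet0}$ with the locally Cartesian edges over $M$ marked.
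\end{definition}

\begin{proposition}\label{prop:rowfib}
The object $\Row Y$ is a $\PP$-fibration in which every companion is marked. Moreover, $\Row$ is a functor on CSR fibrations and preserves trivial fibrations.
\end{proposition}

\begin{proof}
Write $X=Y_{\bullet0}$. Condition (P1) follows from (S), and (P3) holds by definition. By Lemma \ref{lem:unit} with $(k,n)=(0,1)$, every edge in $M$ lifts to a companion with any given target.

Let $\theta\colon E^n\to(S,M)$ be admissible, and consider a horn $\Lambda^n_n\to X$ over $\theta$ whose last edge is a companion. The horn and a lift witnessing the companion define a map $U\to Y$ over $N\theta$. By Lemma \ref{lem:comphorn} it extends to $NE^n$. The zeroth row of the extension fills the horn.

This applies when $\theta$ factors through an edge $(\Delta^1)^\sharp\to(S,M)$. So companions are locally Cartesian, and (P2) holds. It also applies to $\theta=\sigma\tau$, where $\sigma\in T$ has $d_0\sigma\in M$ and $\tau\colon\Delta^n\to\Delta^2$ has $\tau(n-1)=1$ and $\tau(n)=2$. Indeed, this $\theta$ takes each $2$-simplex with marked last edge either to $\sigma$ or to a degenerate simplex. Hence companions satisfy the conclusion of (P4).

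By Lemma \ref{lem:edges}(3), the marked edges over $b$ are exactly the edges $d_1t$, where $t$ lies over $s_0b$, the edge $d_0t$ is a companion, and $d_2t$ is an equivalence in its fiber. Now (P4) follows for all marked edges from Lemma \ref{lem:edges}(1) and (2), applied to $X_\sigma$.

Maps over $B$ preserve companions. The same description thus shows that they preserve marked edges, so $\Row$ is a functor. A trivial fibration induces a trivial fibration on zeroth rows. Every edge is Cartesian for a trivial fibration, so this map reflects locally Cartesian edges \cite[2.4.1.3]{HTT}. It is therefore a trivial fibration of marked simplicial sets.
\end{proof}

\subsection{Recovering a Fibration from Its Zeroth Row}
\begin{proposition}\label{prop:R}
For every CSR fibration $Y\to B$ there are natural weak equivalences
\[
Y\longleftarrow RY\longrightarrow N_B\Row Y.
\]
\end{proposition}

\begin{proof}
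Let $(RY)_{kn}$ be the set of pairs consisting of an admissible map $b\colon\square^{k,n}\to(S,M)$ and a lift $y\colon N\square^{k,n}\to Y$ of $Nb$. The map $RY\to Y$ restricts $y$ to $P=\Delta^k\boxtimes\Delta^n$. The zeroth row of $y$ is a map $\Delta^k\times\Delta^n\to Y_{\bullet0}$ over $b$. It takes every marked edge $e$ of $\square^{k,n}$ to a companion, as witnessed by $y\circ Ne$. So it is a bisimplex of $N_B\Row Y$, and this defines the second map.

We claim that $RY\to Y$ is a trivial fibration. A bisimplex of $N\square^{k,n}$ is a pair of monotone maps $f\colon[p]\to[k]$ and $g\colon[p]\times[q]\to[n]$. For $K\subseteq P$, let $\Phi K\subseteq N\square^{k,n}$ consist of the pairs for which $(\im f,\im g)$ is a face of $K$. Then $\Phi$ preserves unions and intersections, and $\Phi K\cap P=K$. On a face we have
\[
\Phi(\Delta^I\boxtimes\Delta^H)=N\big((\Delta^I)^\flat\times(\Delta^H)^\sharp\big).
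\]
Hence maps $K\to RY$ over $b$ are the same as maps $\Phi K\to Y$ over $Nb$. Let $\partial P$ be the source of $\delta_k\pbox\delta_n$. The claim follows once we know that $P\cup\Phi(\partial P)\to\Phi P$ is a trivial cofibration.

The inclusion $K\to\Phi K$ is a weak equivalence if $K$ is empty, and by Lemma \ref{lem:unit} if $K$ is a single face. Any other $K$ is a union of two proper subobjects. By the gluing lemma and induction on the number of faces, $K\to\Phi K$ is a weak equivalence for all $K$. So $P\to P\cup\Phi(\partial P)$, which is a pushout of $\partial P\to\Phi(\partial P)$, is a trivial cofibration. So is $P\to\Phi P$, and two-out-of-three proves the claim.

In particular, $RY$ is a CSR fibration. So is $N_B\Row Y$, by Propositions \ref{prop:rowfib} and \ref{prop:quillen}. Since $N\square^{k,0}=F(k)$, the map $RY\to N_B\Row Y$ is an isomorphism on zeroth rows. It is therefore a weak equivalence by Lemma \ref{lem:row}(2).
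\end{proof}

\begin{theorem}\label{thm:B}
For every pattern $\PP=(S,M,T)$, the adjunction
\[
L\colon(\ssset_{/N\PP})^{CSR}\rightleftarrows(\sset^+_{/(S,M)})^\PP\colon N_{N\PP}
\]
is a simplicial Quillen equivalence. On fibrant objects, $\Row$ is a homotopy inverse of $N_{N\PP}$.
\end{theorem}

\begin{proof}
For a $\PP$-fibration $X$ we have $\Row N_BX=X$, where the markings agree by (P3). Together with Propositions \ref{prop:quillen}, \ref{prop:rowfib} and \ref{prop:R}, this verifies the hypotheses of Lemma \ref{lem:criterion}.
\end{proof}

\subsection{Patterns with Cones}\label{subsec:cones}
With our variance, a \emph{categorical pattern} $\PP'$ in the sense of \cite[Definition B.0.19]{HA} is a pattern $\PP$ together with a set of diagrams $K_\alpha^\triangleright\to S$ whose edges lie in $M$ and whose triangles lie in $T$. By \cite[Theorem B.0.20]{HA}, it determines a left proper, combinatorial, simplicial model structure on $\sset^+_{/(S,M)}$ with the same cofibrations and enrichment as before. Its fibrant objects are the $\PP$-fibrations that satisfy certain limit conditions over the cones. We do not need the form of these conditions.

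\begin{theorem}\label{thm:cones}
There is a left Bousfield localization of $(\ssset_{/N\PP})^{CSR}$ whose fibrant objects are the CSR fibrations $Y$ such that $\Row Y$ is fibrant for $\PP'$. The marked diagonal is a left Quillen equivalence from this localization to $(\sset^+_{/(S,M)})^{\PP'}$.
\end{theorem}

\begin{proof}
Let $\Sigma'$ be a set of generating trivial cofibrations for $\PP'$. A $\PP$-fibration $X$ is $\Sigma'$-local if and only if each map in $\Sigma'$ induces a trivial fibration on mapping spaces into $X$. This holds if and only if $X$ is fibrant for $\PP'$. So the model structure for $\PP'$ is the localization at $\Sigma'$ of the one for $\PP$.

For each $f\in\Sigma'$ choose a weakly equivalent map $\hat f$ between $\PP$-fibrations, and let $\Sigma$ be the set of all $N_B\hat f$. By Theorem \ref{thm:B}, the maps in $L\Sigma$ are weakly equivalent to those in $\Sigma'$. The localization at $\Sigma$ exists by \cite[A.3.7.3]{HTT}. A Quillen equivalence remains one after localizing at a set of maps and at its derived image \cite[Theorem 3.3.20]{Hir}, which gives the second assertion.

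By Proposition \ref{prop:R}, a CSR fibration $Y$ is $\Sigma$-local if and only if $N_B\Row Y$ is. By adjunction this means that $\Row Y$ is $L\Sigma$-local, that is, fibrant for $\PP'$.
\end{proof}

For example, Lurie's model structure for $\infty$-operads \cite[Proposition 2.1.4.6]{HA} comes from a categorical pattern on finite pointed sets, with the inert maps marked. After reversing arrows, Theorem \ref{thm:cones} presents $\infty$-operads by bisimplicial sets over the classification diagram of this marked category.

\section{The Cartesian Model Structures Revisited}

We end by returning to the model structures compared in \cite{Ras}.

\subsection{Direct Quillen Equivalences}
\begin{corollary}\label{cor:cart}
For every simplicial set $S$, the marked diagonal
\[
L\colon(\ssset_{/S})^{Cart}\longrightarrow(\sset^+_{/S^\sharp})^{Cart}
\]
is the left adjoint of a simplicial Quillen equivalence.
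\end{corollary}

\begin{proof}
We have $\PP(\Delta^0\boxtimes S)=(S,S_1,S_2)$. Combine Theorem \ref{thm:A} with Proposition \ref{prop:agree}.
\end{proof}

\begin{remark}
Let $X$ be a simplicial space and let $S=t_!X$, where $t_!$ is the left Quillen functor of \cite[Theorem 4.12]{JT}. In \cite{Ras}, Rasekh constructs a left Quillen equivalence $st_!$ from bisimplicial spaces to bisimplicial sets, and a left Quillen equivalence $(p_1^+)^*$ from marked simplicial sets to marked simplicial spaces. With Corollary \ref{cor:cart}, his four models line up in one composable chain:
\[
(ss\mathcal S_{/X})^{Cart}\xrightarrow{\ st_!\ }(\ssset_{/S})^{Cart}\xrightarrow{\ L\ }(\sset^+_{/S^\sharp})^{Cart}\xrightarrow{\ (p_1^+)^*\ }(s\mathcal S^+_{/(p_1^*S)^\sharp})^{Cart}.
\]
The last arrow needs a caveat. Arakawa \cite{Ara} points out an error in the construction of the model structure on marked simplicial spaces in \cite{Ras}, and repairs it over a point. None of our results uses that model structure.
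\end{remark}

\begin{remark}\label{rem:straightening}
Applying unmarked straightening to each column relates $(\ssset_{/S})^{Cart}$ to presheaves of complete Segal spaces \cite{Ras}. So Corollary \ref{cor:cart} reduces the classification of Cartesian fibrations to that of right fibrations, at the level of model categories and over any simplicial set. For $\infty$-categories this reduction is due to Hinich, Nuiten \cite{Nui} and Martini \cite{Mar}.
\end{remark}

The two main theorems fit together as follows.

\begin{corollary}\label{cor:unit}
For every bisimplicial set $B$, composition with $B\to N\PP(B)$ is a left Quillen equivalence of CSR model structures. In particular, this holds for $\Delta^0\boxtimes S\to N(S^\sharp)$.
\end{corollary}

\begin{proof}
The functor preserves monomorphisms. It preserves weak equivalences by Theorem \ref{thm:csr}(3), since CSR fibrations are stable under pullback. Its composite with the equivalence of Theorem \ref{thm:B} for $\PP(B)$ is the equivalence of Theorem \ref{thm:A}.
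\end{proof}

The direction of our equivalences cannot be reversed.

\begin{proposition}\label{prop:nogo}
Let $\PP=(S,M,T)$ be a pattern with $S$ nonempty. Let $\mathcal M$ be a model structure on a category of presheaves of sets in which all cofibrations are monomorphisms. Then there is no left Quillen equivalence $(\sset^+_{/(S,M)})^\PP\to\mathcal M$.
\end{proposition}

\begin{proof}
Place $m\colon(\Delta^1)^\flat\to(\Delta^1)^\sharp$ over a vertex of $S$. It is a cofibration and an epimorphism. A left Quillen functor takes it to a map of presheaves that is both a monomorphism and an epimorphism, hence to an isomorphism. Left Quillen equivalences reflect weak equivalences between cofibrant objects, so $m$ would be a trivial cofibration. But the projection $(S,M)\times(\Delta^1)^\flat\to(S,M)$ is a $\PP$-fibration with an unmarked edge in every fiber. It does not have the extension property for $m$.
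\end{proof}

\subsection{The Underlying Quasi-Categories}
In Theorems \ref{thm:A} and \ref{thm:B} all objects are cofibrant and the right adjoints are simplicial functors. By \cite[Corollary A.3.1.12]{HTT}, these right adjoints induce equivalences between the homotopy coherent nerves of the categories of fibrant objects. For a Cartesian fibration $X\to S$, no replacement is therefore needed to write down the corresponding complete Segal object. Its $(k,n)$-bisimplices over $\sigma\in S_n$ are the maps $\Delta^k\times\Delta^n\to X$ over $\sigma$ that take every edge of each $\{i\}\times\Delta^n$ to a Cartesian edge.

\end{document}
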